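\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{A Short Route to the Symbol of a Semimartingale with Killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schnurr's theorem that the probabilistic symbol of an autonomous semimartingale is the L\'evy--Khintchine function of its four differential characteristics. One application of It\^o's formula produces a bounded martingale, and the theorem follows by taking its expectation. The same identity shows that solutions of martingale problems with killing are autonomous semimartingales. We also obtain a necessary and sufficient condition for the formula. Two examples show that the original wording omits two assumptions which the original proof uses.
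\end{abstract}

\section{Introduction}

Let $L$ be a L\'evy process with triplet $(\ell,Q,N)$, started at zero and sent to a graveyard $\Delta$ at an independent exponential time of rate $a$. Put $e_\xi(z):=e^{iz'\xi}$ on $\R^d$ and $e_\xi(\Delta):=0$. Then $\bbe\, e_\xi(L_t)=e^{-t\phi(\xi)}$ with
\begin{equation}\label{lk}
 \phi(\xi)=a-i\ell'\xi+\frac12\xi'Q\xi-\int g_\xi(y)\,N(dy),\qquad
 g_\xi(y):=e^{iy'\xi}-1-iy'\xi\,\chi(y),
\end{equation}
where $\chi$ is a cut-off function. The whole quadruple $(a,\ell,Q,N)$ can therefore be read off from a derivative at $t=0$.

Schnurr \cite{fourth} carried this picture over to semimartingales by adding a fourth characteristic, the compensator of the jump to $\Delta$. His paper has two main results. The first says that solutions of martingale problems with killing are \emph{autonomous} semimartingales, whose characteristics have densities depending only on the current state (\cite{fourth}, Theorem 2.13). The second, which takes up most of the proofs, says that the above derivative, called the symbol, is given for such processes by \eqref{lk} with state-dependent coefficients (\cite{fourth}, Theorem 2.18).

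The proof of the second result splits the difference quotient into a conservative part, a killing part and a cross term. The conservative part is taken from \cite{indices}, Theorem 3.6, which is a term-by-term analysis of It\^o's formula. The cross term requires another, bivariate It\^o expansion, with twelve labelled terms and square-integrability estimates. The first result is reduced to Proposition 3.2 of Cheridito, Filipovi\'c and Yor \cite{cfy}, where the graveyard is embedded into Euclidean space.

Our aim is to derive both results from one identity. Freeze the process at its last position before the killing, call the result $Y$, and let $H$ indicate that the killing has occurred. Then killing changes $Z=e^{i(Y-x)'\xi}$ by exactly $-\int Z_-\,dH$, so it is just one more summand in It\^o's formula. All compensators can be subtracted under a single integral sign, and the resulting local martingale is bounded. No cross term appears, and no stochastic integral has to be estimated. Nothing from \cite{fourth}, \cite{indices} or \cite{cfy} is assumed.

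The ingredients have a history. Without killing, our identity is the exponential local martingale of Jacod and Shiryaev (\cite{js}, Theorem II.2.42), and we borrow from there the identification of characteristics through the L\'evy--Khintchine formula. The closest result with killing is Proposition 4.12 of Rickelhoff and Schnurr \cite{survey}, which is proved by computing the characteristics of an auxiliary classical semimartingale. For Feller processes with $a=0$, the symbol was obtained from Dynkin's formula in \cite{sde}, Theorem 2.6, and \cite{feller}, Theorem 4.3. Those proofs start from the generator and approximate $e_\xi$ by test functions; our final passage to the limit is theirs. The cut-off argument we use for the martingale problem is that of \cite{cfy}, Lemma 3.1. Our contribution is the direct treatment of the killing and the resulting short proofs.

One caveat is needed. Read literally, Theorem 2.18 of \cite{fourth} is false. Its continuity hypothesis on the jumps is stated only for the scalar function $\int(1\wedge\norm{y}^2)N(\cdot,dy)$, whereas its proof appeals to continuity of the kernel $N$. The proof also uses that $N$ records no jump at the moment of killing. We prove the theorem with these two points made explicit, and we show that neither can be dropped. We also determine exactly when the formula holds without them (Theorem \ref{thm:symbol}(b) and Remark \ref{rem:jump}), so no valid case of the original statement is lost.

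Our notation is that of \cite{js}: $\bullet$ and $*$ denote integration against a process and a random measure, $X^T$ is $X$ stopped at $T$, and $v'$ is the transpose of $v$. The cut-off function $\chi$ is bounded, Borel, compactly supported and equal to one near zero, and $h(y):=\chi(y)y$. Note that
\begin{equation}\label{gbound}
 |g_\xi(y)|\le c_\xi\,(1\wedge\norm{y}^2).
\end{equation}
Section 2 contains the definitions and statements, Section 3 the two counterexamples, and Section 4 the proofs.

\section{Definitions and Main Results}

Let $E\subseteq\R^d$ be closed. We add two states $\infty$ and $\Delta$, which have infinite norm and are fixed by translations. Functions on $E$, including $e_\xi$, are set to zero there. Filtrations are right-continuous, and $\bbp^x(X_0=x)=1$ for $x\in E$.

A \emph{process with killing} $X$ has an explosion time $\zeta^\infty$ and a killing time $\zeta^\Delta$. It is c\`adl\`ag in $E$ before $\zeta:=\zeta^\infty\wedge\zeta^\Delta$, equals $\infty$ for $\zeta^\infty\le t<\zeta^\Delta$, and equals $\Delta$ from $\zeta^\Delta$ on. On $\{\zeta^\Delta<\zeta^\infty\}$ the left limit $X_{\zeta^\Delta-}$ lies in $E$. The stopping times
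\[
 \tau_m:=m\wedge\inf\{t\ge0:\norm{X_t-x}\ge m\text{ or }\norm{X_{t-}-x}\ge m\}
\]
increase to $\zeta$ and satisfy $\tau_m<\zeta^\infty$. We put $H:=1_{\{X=\Delta\}}$ and define the frozen process, for $t<\zeta^\infty$, by
\[
 Y_t:=\begin{cases}X_t,&t<\zeta^\Delta,\\ X_{\zeta^\Delta-},&t\ge\zeta^\Delta.\end{cases}
\]

Let $a\ge0$, $\ell$ and $Q$ be Borel functions on $E$ with values in $\R$, $\R^d$ and the positive semidefinite matrices. Let $N$ be a Borel kernel with $N(z,\{0\})=0$, and set $n(z):=\int(1\wedge\norm{y}^2)N(z,dy)$. \emph{Throughout, $a$, $\ell$, $Q$ and $n$ are locally bounded.} By \eqref{gbound}, so are $J_\xi$ and $q(\cdot,\xi)$, where
\begin{equation}\label{q}
 J_\xi(z):=\int g_\xi(y)\,N(z,dy),\qquad
 q(z,\xi):=a(z)-i\ell(z)'\xi+\frac12\xi'Q(z)\xi-J_\xi(z).
\end{equation}

\begin{definition}\label{def:aut}
A process with killing is an \emph{autonomous semimartingale} with data $(a,\ell,Q,N)$ if the following holds under every $\bbp^x$.
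\begin{itemize}
\item[(i)] For every $m$, the process $Y^{\tau_m}$ is a classical semimartingale with characteristics
\[
 \int_0^{t\wedge\tau_m}\ell(X_s)\,ds,\qquad \int_0^{t\wedge\tau_m}Q(X_s)\,ds,\qquad 1_{\{s\le\tau_m\}}N(X_s,dy)\,ds.
\]
\item[(ii)] The fourth characteristic, that is, the compensator of $H$, is $\int_0^t a(X_s)\,ds$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:def}
This is Definition 2.9 of \cite{fourth}, with the characteristics in the stopped form in which the proofs there use them. In \cite{fourth} the process is written as a semimartingale with explosion plus $\Delta\cdot H$, and the first three characteristics are those of the first summand. The sum does not determine the jump of this summand at $\zeta^\Delta$. We take the jump to be zero, so that the summand stopped at $\zeta^\Delta$ is $Y$. One may also allow killing after an explosion, $a(\infty)>0$. This does not affect the symbol, because we always stop before $\zeta^\infty$.
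\end{remark}

Both theorems rest on the next statement.

\begin{proposition}\label{prop:key}
Let $X$ be a process with killing started at $x$, and let $T\le\tau_m$ be a stopping time. Suppose that $Y^T$ is a semimartingale with characteristics $(B,C,\nu)$, and let $A$ be the compensator of $H^T$. For $\xi\in\R^d$ put
\[
 Z:=e^{i(Y^T-x)'\xi},\qquad \Phi(\xi):=A-iB'\xi+\frac12\xi'C\xi-g_\xi*\nu .
\]
Then $e_\xi(X^T-x)+Z_-\bullet\Phi(\xi)$ is a local martingale.
\end{proposition}

We turn to the martingale problem. For $u\in C_c^2(\R^d)$ and $z\in E$ let
\begin{align*}
 \ca u(z):={}&-a(z)u(z)+\ell(z)'\nabla u(z)+\frac12\sum_{j,k}Q^{jk}(z)\,\partial_j\partial_ku(z)\\
 &+\int\big(u(z+y)-u(z)-\nabla u(z)'h(y)\big)\,N(z,dy).
\end{align*}
Let $X$ be the coordinate process on the space of c\`adl\`ag paths in the one-point compactification $E\cup\{\partial\}$ which stay at $\partial$ once they or their left limits have reached it. Write $(\cf^X_t)$ for its natural filtration and $\zeta$ for its lifetime. If a path is bounded on $[0,\zeta[$, we rename $\partial$ as $\Delta$ and set $\zeta^\Delta:=\zeta$. Otherwise we rename it as $\infty$ and set $\zeta^\infty:=\zeta$. In each case the other time is $+\infty$. This makes $X$ a process with killing.

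\begin{theorem}[{\cite{fourth}, Theorem 2.13}]\label{thm:mp}
Suppose that $u(X_t)-\int_0^t\ca u(X_s)\,ds$ is an $(\cf^X_t)$-martingale under $\bbp^x$ for all $x\in E$ and $u\in C_c^2(\R^d)$. Then $X$ is an autonomous semimartingale with data $(a,\ell,Q,N)$ with respect to $(\cf^X_{t+})$.
\end{theorem}

For the symbol we take $E=\R^d$, as in \cite{fourth}.

\begin{definition}\label{def:symbol}
Let $\sigma$ be the first exit time of $X$ from a compact neighborhood $K$ of $x$. The \emph{symbol} of $X$ is
\begin{equation}\label{symbol}
 p(x,\xi):=\lim_{t\downarrow0}\frac{1-\bbe^xe_\xi(X^\sigma_t-x)}{t},
\end{equation}
provided that the limit exists and does not depend on $K$. A Borel function $f$ is \emph{finely continuous} if, for every $x$, we have $f(X_t)\to f(x)$ $\bbp^x$-a.s.\ as $t\downarrow0$. The kernel $N$ is \emph{finely continuous} if every $J_\xi$ is.
\end{definition}

This is a weak requirement on $N$. By \eqref{gbound}, it holds if $z\mapsto\int f(y)(1\wedge\norm{y}^2)N(z,dy)$ is finely continuous for all bounded Borel functions $f$ on $\R^d\setminus\{0\}$. If $\chi$ is continuous, bounded continuous $f$ suffice.

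\begin{theorem}[{cf.\ \cite{fourth}, Theorem 2.18}]\label{thm:symbol}
Let $X$ be an autonomous semimartingale with locally bounded $a$, $\ell$, $Q$ and $n$.
\begin{itemize}
\item[(a)] If $a$, $\ell$, $Q$ and $N$ are finely continuous, or merely every $q(\cdot,\xi)$ is, then the symbol exists and
\[
 p(x,\xi)=a(x)-i\ell(x)'\xi+\frac12\xi'Q(x)\xi-\int\big(e^{iy'\xi}-1-iy'\xi\,\chi(y)\big)\,N(x,dy).
\]
\item[(b)] Without any continuity assumption, for all $x$, $\xi$ and $K$,
\begin{equation}\label{average}
 \frac{1-\bbe^xe_\xi(X^\sigma_t-x)}{t}=\frac1t\,\bbe^x\int_0^{t\wedge\sigma}q(X_s,\xi)\,ds+o(1)\qquad(t\downarrow0).
\end{equation}
In particular, if $a$, $\ell$ and $Q$ are finely continuous, the conclusion of (a) holds if and only if $t^{-1}\bbe^x\int_0^{t\wedge\sigma}J_\xi(X_s)\,ds\to J_\xi(x)$ for all $x$, $\xi$ and $K$.
\end{itemize}
\end{theorem}

\section{Complementary Examples}

In both examples $d=1$, the cut-off function vanishes at $1$ and $2$, and $P$ is a Poisson process of rate one. We write $\varepsilon_z$ for the Dirac measure at $z$.

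\begin{example}[Continuity of $n$ is not enough]
Let $D:=\bigcup_{k\ge1}[4^{-k},2\cdot4^{-k}[$, and let $j=1$ on $D$ and $j=2$ elsewhere. Solve
\[
 dX_t=dt+j(X_{t-})\,dP_t
\]
pathwise. Then $X$ is autonomous with $a=0$, $\ell=1$, $Q=0$ and $N(z,\cdot)=\varepsilon_{j(z)}$. Since $n=1$, the functions $a$, $\ell$, $Q$ and $n$ are all constant.

Take $x=0$, $K=[-\frac12,\frac12]$ and $\xi=\pi$, so that $q(z,\pi)=-i\pi+2\cdot1_D(z)$. For $s<\frac12$ we have $\bbp^0(s<\sigma)=e^{-s}$, and $X_s=s$ on this event. By \eqref{average}, the difference quotient equals
\[
 -i\pi+\frac2t\int_0^t1_D(s)\,ds+o(1).
\]
It tends to $-i\pi+\frac23$ along $t=4^{-k}$ and to $-i\pi+\frac43$ along $t=2\cdot4^{-k}$. Hence the symbol does not exist. As there is no killing, the example also applies to the wording of \cite{indices}, Theorem 3.6.
\end{example}

\begin{example}[No jump may be recorded at the killing time]
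Let $X$ rest at $x$ until the first jump of $P$ and then move to $\Delta$. We have $\bbe^xe_\xi(X_t^\sigma-x)=e^{-t}$, so $p=1$. This agrees with the data $(1,0,0,0)$ given by Definition \ref{def:aut}.

However, we can also write $X=(x+H)+\Delta\cdot H$. The characteristics of the summand $x+H$ lead to the constant data $(1,0,0,\varepsilon_1)$, for which $q(x,\xi)=2-e^{i\xi}$. So the convention of Remark \ref{rem:def} is needed. In \cite{fourth} it enters in term (VIII) of the proof of Lemma 4.1, where the value at $\zeta^\Delta$ is replaced by the left limit.
\end{example}

\section{Proofs of the Main Results}

We use It\^o's formula (\cite{js}, I.4.57), the definition of the characteristics (\cite{js}, II.2.4--2.6 and II.2.13), and the fact that integrating a bounded predictable process against a local martingale gives a local martingale (\cite{js}, I.4.34). For Theorem \ref{thm:mp} we need two further facts. A predictable local martingale of finite variation which starts at zero vanishes (\cite{js}, I.3.16). A function of the form \eqref{lk} determines its quadruple (put $\xi=0$, then apply \cite{sato}, Theorem 8.1(ii) and Remark 8.4).

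Fix $x$. For a stopping time $T\le\tau_m$, and with $Z$ as in Proposition \ref{prop:key}, put
\begin{equation}\label{M}
 \Psi_t(\xi):=\int_0^{t\wedge T}q(X_s,\xi)\,ds,\qquad M:=e_\xi(X^T-x)+Z_-\bullet\Psi(\xi).
\end{equation}
Since $Z_{s-}=e_\xi(X_s-x)$ for all but countably many $s<T$, we have
\[
 M_t=e_\xi(X_t^T-x)+\int_0^{t\wedge T}e_\xi(X_s-x)\,q(X_s,\xi)\,ds .
\]

\begin{proof}[Proof of Theorem \ref{thm:mp}]
The given martingales are right-continuous, so they are also $(\cf^X_{t+})$-martingales. Let $T:=\tau_m$.

We first check that $M$ is a martingale. Choose $\varphi\in C_c^2(\R^d)$ with $0\le\varphi\le1$ and $\varphi=1$ on the unit ball, and put $u_k(z):=e_\xi(z-x)\varphi((z-x)/k)$. For $k\ge m+1$ and $z\in E$ with $\norm{z-x}\le m$, only the long jumps see the cut-off:
\[
 |\ca u_k(z)+e_\xi(z-x)q(z,\xi)|\le N(z,\{\norm{y}>k-m\})\le n(z).
\]
The middle term tends to zero as $k\to\infty$. By bounded convergence, the martingales $u_k(X^T_t)-\int_0^{t\wedge T}\ca u_k(X_s)\,ds$ tend to $M_t$ in $L^1$, as required.

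Next, take $u\in C_c^2(\R^d)$ equal to the $j$-th coordinate on $\{\norm{z-x}\le m\}$. The $j$-th coordinate of $Y^T$ agrees with the semimartingale $u(X^T)$ before $T$, and both are constant from $T$ on. Hence $Y^T$ is a semimartingale, and Proposition \ref{prop:key} applies.

Subtracting $M$ from the local martingale of that proposition, we find that $Z_-\bullet(\Phi(\xi)-\Psi(\xi))$ is a local martingale. It is predictable and of finite variation, so it vanishes. As $|Z_-|=1$, we get $\Phi(\xi)=\Psi(\xi)$. Outside one null set this holds for all $t$ and all rational $\xi$. For fixed $t$ and $\omega$ both sides are of the form \eqref{lk} and thus continuous in $\xi$. They therefore agree for all $\xi$, and their quadruples coincide. This proves Definition \ref{def:aut}(i).

Finally, for $\xi=0$ the martingale $M$ equals $1-H_{t\wedge\tau_m}+\int_0^{t\wedge\tau_m}a(X_s)\,ds$. We have $\tau_m\uparrow\zeta$, and $\tau_m=\zeta^\Delta$ for large $m$ on $\{\zeta^\Delta<+\infty\}$. So $H_{t\wedge\tau_m}$ increases to $H_t$, and the integral increases to $\int_0^ta(X_s)\,ds$. Their expectations are equal and at most one, so both converge in $L^1$. Thus $H_t-\int_0^ta(X_s)\,ds$ is a martingale, which is (ii).
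\end{proof}

The next two proofs together establish the formula for the symbol. They do not use Theorem \ref{thm:mp}.

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
Let $T:=\sigma\wedge1$. Since $K$ is bounded, $T\le\tau_m$ for large $m$. By Definition \ref{def:aut} we have $\Phi(\xi)=\Psi(\xi)$, so $M$ is a local martingale by Proposition \ref{prop:key}. It is bounded by $1+\sup_K|q(\cdot,\xi)|$, because $X_s\in K$ for $s<\sigma$. Therefore $\bbe^xM_t=1$. For $0<t\le1$ this reads
\begin{equation}\label{exact}
 \frac{1-\bbe^xe_\xi(X^\sigma_t-x)}{t}
 =\bbe^x\int_0^1 1_{\{ts<\sigma\}}\,e_\xi(X_{ts}-x)\,q(X_{ts},\xi)\,ds .
\end{equation}
The integrand is bounded uniformly in $t$. By right-continuity of the paths, $\sigma>0$ and $e_\xi(X_{ts}-x)\to1$ as $t\downarrow0$.

If $q(\cdot,\xi)$ is finely continuous, the integrand tends to $q(x,\xi)$, and bounded convergence gives (a). In general, bounded convergence allows us to replace $e_\xi(X_{ts}-x)$ by $1$ at the cost of $o(1)$, which is \eqref{average}. The last assertion of (b) follows by passing to the limit in the terms containing $a$, $\ell$ and $Q$.
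\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $Y$ and $H$ for $Y^T$ and $H^T$. Let $\mu$ be the jump measure of $Y$, and let $Y(h):=Y-x-(y-h(y))*\mu$. It\^o's formula gives
\begin{align*}
 Z&=1+Z_-\bullet\Big(iY'\xi-\frac12\xi'C\xi+(e^{iy'\xi}-1-iy'\xi)*\mu\Big)\\
  &=1+Z_-\bullet\Big(iY(h)'\xi-\frac12\xi'C\xi+g_\xi*\mu\Big).
\end{align*}
If $H$ jumps, it does so at $\zeta^\Delta$, and from then on $Z$ is frozen at $Z_{\zeta^\Delta-}$. Hence, path by path,
\begin{equation}\label{kill}
 e_\xi(X^T-x)=Z-HZ=Z-Z_-\bullet H .
\end{equation}
Inserting the formula for $Z$ and adding $Z_-\bullet\Phi(\xi)$, we obtain
\[
 e_\xi(X^T-x)+Z_-\bullet\Phi(\xi)
 =1+Z_-\bullet\Big(i\big(Y(h)-B\big)'\xi+\big(g_\xi*\mu-g_\xi*\nu\big)-\big(H-A\big)\Big).
\]
The three differences on the right are local martingales by the definitions of $B$, $\nu$ and $A$. For the second one, note that $|g_\xi|*\nu$ is locally integrable, by \eqref{gbound} and because $(1\wedge\norm{y}^2)*\nu$ is. Since $|Z_-|=1$, the proof is complete.
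\end{proof}

\begin{remark}\label{rem:jump}
Suppose that, contrary to Remark \ref{rem:def}, the data belong to a summand $Y$ which may jump at $\zeta^\Delta$. Only \eqref{kill} changes: now $HZ=Z_-\bullet H+(Z_{\zeta^\Delta}-Z_{\zeta^\Delta-})H$. The new term is bounded, so the same proof yields \eqref{exact} and \eqref{average} with
\[
 \frac1t\,\bbe^x\Big[\big(Z_{\zeta^\Delta}-Z_{\zeta^\Delta-}\big)\,1_{\{\zeta^\Delta\le t\wedge\sigma\}}\Big]
\]
added to the right-hand sides. Thus, for any decomposition, $p=q$ holds if and only if the sum of this term and the average in \eqref{average} always tends to $q(x,\xi)$.
\end{remark}

\end{document}
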